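\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title{A thinner lattice covering in dimension $23$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vertt}{vert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
A lattice $L$ of $\RR^n$ is a {\em locally optimal covering lattice} if no
lattice close to $L$ gives a thinner covering of $\RR^n$ by equal balls.
The Leech lattice has this property. Its projection $\Lambda_{23}^*$ along a
minimal vector has been the thinnest known lattice covering of $\RR^{23}$
since 1988, with density $15.32178\ldots$

We show that $\Lambda_{23}^*$ does not solve the lattice covering problem
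in dimension $23$. More precisely:
\begin{enumerate}
\item It is not locally optimal. Its covering density decreases when it is
slightly stretched along any minimal vector of $\Lambda_{23}$.
\item An explicit stretch gives a lattice covering of density less than
$15.3217$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a lattice of rank $n$ in $\RR^n$. Its {\em covering radius}
$\cov L$ is the largest distance from a point of $\RR^n$ to $L$, and its
{\em covering density} is
\begin{equation*}
\Theta(L)=\frac{(\cov L)^n\vol B^n}{\det L},
\end{equation*}
where $B^n$ is the unit ball and $\det L$ is the volume of $\RR^n/L$.
The {\em lattice covering problem} asks for the lattices that minimize
$\Theta$. We call $L$ {\em locally optimal} if it is a local minimum of
$\Theta$.

The problem is solved for $n\leq 5$, where the answer is $\mathsf{A}_n^*$
(see \cite[Chapter 2]{CS}). Tables of the thinnest known lattice coverings
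for $n\leq 24$ can be found in \cite{SV06,DSV08}. Sch\"urmann and Vallentin
\cite{SV05} proved that the Leech lattice $\Lambda_{24}$ is locally optimal
and that the root lattice $\mathsf{E}_8$ is not.

In dimension $23$ the tables list the dual $\Lambda_{23}^*$ of the laminated
lattice $\Lambda_{23}$. Smith \cite{Smi88} deduced the bound
$\cov\Lambda_{23}^*\leq\sqrt{31/16}$ from the covering radius of the Leech
lattice. Dutour Sikiri\'c and Rybnikov \cite{DR} proved that equality holds,
so that
\begin{equation}\label{OldRecord}
\Theta(\Lambda_{23}^*)=2\left(\frac{31}{16}\right)^{23/2}\vol B^{23}
=15.321788\ldots
\end{equation}
As far as we know, no thinner lattice covering of $\RR^{23}$ has been found
since, and it was open whether $\Lambda_{23}^*$ is optimal, even locally.
The optimization methods of \cite{SV06,DSV08} start from the full Delaunay
tessellation. For $\Lambda_{23}^*$ an attempt to compute it produced hundreds
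of thousands of orbits and did not finish \cite[Section 2]{DR}.

We settle the question in the negative. Write the vectors of the Leech
lattice in the standard coordinates $\frac{1}{\sqrt8}(x_1,\dots,x_{24})$ of
\cite[Chapter 4]{CS}, and let $L_\eps$ be the lattice formed by the
corresponding vectors
\begin{equation}\label{Explicit}
\frac{1}{\sqrt8}\left(\sqrt{\frac{1+\eps}{2}}\,(x_1-x_2),\,x_3,\dots,x_{24}\right)
\in\RR^{23}.
\end{equation}
Then $L_0$ is isometric to $\Lambda_{23}^*$, and we prove that
\begin{equation*}
\Theta(L_\eps)\leq e^{-\eps/14}\,\Theta(\Lambda_{23}^*)
\quad\mbox{for}\quad 0<\eps\leq 10^{-4}.
\end{equation*}
The numerical gain is small, and we do not determine the optimal lattice in
dimension $23$.

The reason for the gain is as follows. Stretching by the factor
$\sqrt{1+\eps}$ in one direction increases the determinant. To first order,
this lowers the density if the squared covering radius grows by less than
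$\frac{1}{23}\cdot\frac{31}{16}\,\eps=0.0842\ldots\cdot\eps$.
We show that every deep hole of $\Lambda_{23}^*$ is the barycenter of four of
its nearest lattice points that lie in two adjacent layers orthogonal to the
stretch. This limits the growth to $\eps/16=0.0625\,\eps$, to first order.
The proof needs no computer, but it quotes one computer-assisted result from
\cite{DR}, stated below as Theorem \ref{KnownHoles}.

Sections 1.1 and 1.2 fix the notation and recall the holes of the Leech
lattice. Section 2 describes the deep holes of $\Lambda_{23}^*$ and finds the
four points just mentioned. Section 3 gives a criterion for a point to be
close to a deep hole, which replaces the Delaunay tessellation in our
argument. Section 4 bounds the covering radius of $L_\eps$.

\subsection{Delaunay Polytopes}

The {\em norm} of a vector is its squared length. By a {\em Delaunay
polytope} of a lattice $L$ we mean a full dimensional polytope $D$ whose
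vertex set $\vertt D$ consists of all the points of $L$ nearest to some point
$c$. The point $c$ is the {\em center} of $D$, and its distance $R$ to the
vertices is the {\em radius}. The Delaunay polytopes tile the space. If
$R=\cov L$, then $c$ is called a {\em deep hole} and we speak of the vertices
of $D$ as the vertices of $c$. The deep holes are exactly the points at
distance $\cov L$ from $L$.

Let $x=\sum_i\mu_i\lambda_i$ be a convex combination of the vertices
$\lambda_i$ of $D$. Expanding $\Vert\lambda_i-c\Vert^2$ around $x$ gives
\begin{equation}\label{Moment}
\sum_i\mu_i\Vert\lambda_i-x\Vert^2=R^2-\Vert x-c\Vert^2.
\end{equation}
For $u\in L$ we have $\Vert\lambda_i\pm u-c\Vert\geq\Vert\lambda_i-c\Vert$,
that is, $|\langle\lambda_i-c,u\rangle|\leq\frac12\Vert u\Vert^2$. Therefore
\begin{equation}\label{Variance}
\sum_i\mu_i\langle\lambda_i-x,u\rangle^2
\leq\sum_i\mu_i\langle\lambda_i-c,u\rangle^2\leq\frac14\Vert u\Vert^4.
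\end{equation}
Weighted averages of this kind are a standard tool in the local theory of
lattice coverings; see \cite{BD,SV05,DSV12}.

\subsection{Holes of the Leech Lattice}

The Leech lattice $\Lambda_{24}$ is even and unimodular, and its minimal norm
is $4$. Conway, Parker and Sloane (\cite{CPS}, \cite[Chapter 23]{CS}) proved
the following.
\begin{itemize}
\item[(a)] The covering radius of $\Lambda_{24}$ is $\sqrt2$.
\item[(b)] If $c$ is a deep hole with vertices $\lambda_i$, then the Gram
matrix of the vectors $\lambda_i-c$ is the Cartan matrix of the extended
Dynkin diagram of one of the $23$ Niemeier root systems. This root system is
the {\em type} of $c$.
\end{itemize}
A deep hole whose type has $k$ components thus has $24+k$ vertices. All the
components have the same Coxeter number $h$, which we call the Coxeter number
of $c$. The vertices in one component satisfy a relation
\begin{equation}\label{Marks}
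\sum_i m_i(\lambda_i-c)=0,\qquad \sum_i m_i=h,
\end{equation}
with positive integers $m_i$. From the list of Niemeier root systems
\cite[Table 16.1]{CS} we need two facts.
\begin{itemize}
\item[(c)] We have $h\leq 46$, and $h\leq 25$ if $h$ is odd.
\item[(d)] The only types with more than six components are
$\mathsf{A}_1^{24}$, $\mathsf{A}_2^{12}$ and $\mathsf{A}_3^8$. Their Coxeter
numbers are $2$, $3$ and $4$.
\end{itemize}

The next lemma is known from the work of Borcherds \cite{Bor} and of
Borcherds, Conway and Queen \cite[Chapter 25]{CS}. We include its short proof.

\begin{lemma}\label{LeechLemma}
(i) A Delaunay polytope of $\Lambda_{24}$ of radius $R<\sqrt2$ has
$R^2\leq 2-\frac{1}{4900}$.

(ii) If $c$, $c'$ are deep holes of $\Lambda_{24}$ with Coxeter numbers $h$,
$h'$, then $hc\in\Lambda_{24}$ and $hh'\Vert c-c'\Vert^2\in\ZZ$.
\end{lemma}
\begin{proof}
(i) Let $c$ be the center and write $R^2=2-\eta$. To a vertex $\lambda$ attach
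the vector $r_\lambda=(\lambda-c,\sqrt\eta)\in\RR^{25}$. Then
\begin{equation*}
\langle r_\lambda,r_{\lambda'}\rangle=2-\tfrac12\Vert\lambda-\lambda'\Vert^2,
\end{equation*}
which is $2$ for $\lambda=\lambda'$ and a nonpositive integer otherwise. The
vectors $r_\lambda$ lie in an open half-space, so they are linearly
independent. They also span $\RR^{25}$. Hence they are the simple roots of a
simply laced root system of rank $25$. Its Weyl vector, which has inner
product $1$ with every simple root, is $(0,\eta^{-1/2})$. A component of rank
$m$ and Coxeter number $g$ contributes $mg(g+1)/12$ to the norm of the Weyl
vector, and $g\leq 48$ because $m\leq 25$. So
$1/\eta\leq 25\cdot48\cdot49/12=4900$.

(ii) By \eqref{Marks} we have $hc=\sum_i m_i\lambda_i\in\Lambda_{24}$ and
$h\Vert c\Vert^2=\sum_i m_i\Vert\lambda_i\Vert^2-2h\in\ZZ$. The same holds
for $c'$. Thus
\begin{equation*}
hh'\Vert c-c'\Vert^2=h'\cdot h\Vert c\Vert^2+h\cdot h'\Vert c'\Vert^2
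-2\langle hc,h'c'\rangle
\end{equation*}
is an integer.
\end{proof}

\section{The deep holes of $\Lambda_{23}^*$}

Fix a vector $v\in\Lambda_{24}$ of norm $4$. Let $E$ be the hyperplane
orthogonal to $v$ and let $p$ be the orthogonal projection onto $E$. Then
$\Lambda_{23}=\Lambda_{24}\cap E$. Since $\Lambda_{24}$ is unimodular, we have
$\Lambda_{23}^*=p(\Lambda_{24})$ and $\det\Lambda_{23}^*=\frac12$. We call
$\langle x,v\rangle$ the {\em height} of $x\in\RR^{24}$. Note that
\begin{equation}\label{Pythagoras}
\Vert x\Vert^2=\Vert p(x)\Vert^2+\tfrac14\langle x,v\rangle^2.
\end{equation}
The kernel of $p$ on $\Lambda_{24}$ is $\ZZ v$. Hence $p$ is a bijection from
the set of vectors of $\Lambda_{24}$ of height $0$, $1$, $2$ or $3$ onto
$\Lambda_{23}^*$.

\begin{theorem}[{\cite[Theorem 1]{DR}}]\label{KnownHoles}
The covering radius of $\Lambda_{23}^*$ is $\sqrt{31/16}$, and every deep hole
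of $\Lambda_{23}^*$ has $64$ vertices.
\end{theorem}

It is also noted in \cite{DR} that these holes come from the holes of type
$\mathsf{A}_3^8$ of the Leech lattice. We deduce from Theorem \ref{KnownHoles}
the form of this statement that we need.

\begin{lemma}\label{LiftLemma}
Let $a$ be a deep hole of $\Lambda_{23}^*$. Then $c=a+\frac18v$ is a deep hole
of $\Lambda_{24}$ of type $\mathsf{A}_3^8$, and $p$ maps the vertices of $c$
to vertices of $a$.
\end{lemma}
\begin{proof}
The points $c$ and $c'=a+\frac58v$ have heights $\frac12$ and $\frac52$. For
$\lambda\in\Lambda_{24}$, formula \eqref{Pythagoras} gives
\begin{equation*}
\Vert\lambda-c\Vert^2=\Vert p(\lambda)-a\Vert^2
+\tfrac14\left(\langle\lambda,v\rangle-\tfrac12\right)^2
\geq\tfrac{31}{16}+\tfrac1{16}=2.
\end{equation*}
Equality holds if and only if $p(\lambda)$ is a vertex of $a$ and $\lambda$
has height $0$ or $1$. So $c$ is a deep hole, and these $\lambda$ are its
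vertices. The same is true for $c'$, with heights $2$ and $3$.

If the types of $c$ and $c'$ have $k$ and $k'$ components, it follows that
$(24+k)+(24+k')=64$, that is, $k+k'=16$. The heights of $c$ and $c'$ lie in
$\frac12+\ZZ$, so both Coxeter numbers are even by Lemma
\ref{LeechLemma}(ii). By (d) the only possibility is $k=k'=8$.
\end{proof}

The extended diagram of $\mathsf{A}_3$ is a cycle of length $4$, so the
vertices of $c$ form eight tetrahedra with barycenter $c$. Part (ii) of the
next theorem says that, in the direction of any given minimal vector, one of
these tetrahedra is thin.

\begin{theorem}\label{ThinTheo}
Let $a$ be a deep hole of $\Lambda_{23}^*$.

(i) For every $y\in E$ there is a vertex $b$ of $a$ with
$\langle b-a,y\rangle\geq\frac17\Vert y\Vert$.

(ii) For every $u\in\Lambda_{23}$ of norm $4$ there are vertices
$b_1,\dots,b_4$ of $a$ with
\begin{equation*}
\sum_{i=1}^4(b_i-a)=0\quad\mbox{and}\quad
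\sum_{i=1}^4\langle b_i-a,u\rangle^2\leq 1.
\end{equation*}
\end{theorem}
\begin{proof}
Take $c$ as in Lemma \ref{LiftLemma}. Denote its vertices by $\lambda_{s,i}$,
where $s=1,\dots,8$ numbers the components and $i=1,\dots,4$ runs along the
cycle. Put $d_{s,i}=\lambda_{s,i}-c$ and $b_{s,i}=p(\lambda_{s,i})$. The
points $b_{s,i}$ are vertices of $a$, and
\begin{equation*}
\langle b_{s,i}-a,y\rangle=\langle d_{s,i},y\rangle\quad\mbox{for all}\quad y\in E.
\end{equation*}
Vectors $d_{s,i}$ with different $s$ are orthogonal. For fixed $s$ their sum
is $0$ and their Gram matrix is
\begin{equation*}
C=\begin{pmatrix}2&-1&0&-1\\-1&2&-1&0\\0&-1&2&-1\\-1&0&-1&2\end{pmatrix}.
\end{equation*}
The eigenvalues of $C$ are $0,2,2,4$, and the eigenspace for $4$ is spanned by
$(1,-1,1,-1)$. The operator $Fy=\sum_{s,i}\langle d_{s,i},y\rangle d_{s,i}$ on
$\RR^{24}$ has the same nonzero eigenvalues as the Gram matrix of all the
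$d_{s,i}$. These are $2$ with multiplicity $16$ and $4$ with multiplicity $8$.
Hence
\begin{equation}\label{Frame}
2\Vert y\Vert^2\leq\sum_{s,i}\langle d_{s,i},y\rangle^2\leq4\Vert y\Vert^2,
\end{equation}
with equality on the right only if $Fy=4y$.

(i) Let $m\geq0$ be the largest of the numbers $\langle d_{s,i},y\rangle$. The
vectors of $\RR^4$ with sum $0$ and all entries at most $m$ form the convex
hull of the permutations of $(m,m,m,-3m)$. So they have norm at most $12m^2$.
By \eqref{Frame} we get $2\Vert y\Vert^2\leq 96m^2$, and thus
$m\geq\frac17\Vert y\Vert$.

(ii) Put $t_{s,i}=\langle d_{s,i},u\rangle$ and $V_s=\sum_i t_{s,i}^2$. For
fixed $s$ the four numbers $t_{s,i}$ have sum $0$, and their differences are
integers. If two of them differ by at least $2$, then $V_s\geq2$. Otherwise
they take at most two values, which differ by $1$, and then
\begin{equation*}
V_s=\tfrac14\sum_{i<j}(t_{s,i}-t_{s,j})^2\leq1.
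\end{equation*}
So it suffices to exclude the case where $V_s\geq2$ for all $s$.

By \eqref{Frame} we have $\sum_sV_s\leq16$. Thus in that case $V_s=2$ for all
$s$ and $Fu=4u$. Taking inner products of this equation with the $d_{s,i}$
shows that $(t_{s,1},\dots,t_{s,4})$ is an eigenvector of $C$ with eigenvalue
$4$. It therefore has the form $(t,-t,t,-t)$, where $2t$ is an integer. But
then $2=V_s=(2t)^2$, which is impossible.
\end{proof}

\section{Points close to a deep hole}

A point $x\in E$ has four {\em lifts}
\begin{equation*}
x_j=x+\frac{2j+1}{8}\,v,\qquad j=0,1,2,3,
\end{equation*}
of heights $j+\frac12$. For each $j$ choose a Delaunay polytope $D_j$ of
$\Lambda_{24}$ containing $x_j$. Denote its center by $c_j$ and its radius by
$R_j$. The deep holes of the Leech lattice have small denominators. We use
this to show that if all four lifts are nearly deep holes, then the centers
$c_j$ lie exactly on a line parallel to $v$.

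\begin{theorem}\label{NearTheo}
Suppose that
\begin{equation}\label{AlmostDeep}
R_j^2-\Vert x_j-c_j\Vert^2>2-10^{-4}\quad\mbox{for}\quad j=0,1,2,3.
\end{equation}
Then there is a deep hole $a$ of $\Lambda_{23}^*$ with
$\Vert x-a\Vert<\frac1{100}$.
\end{theorem}
\begin{proof}
By Lemma \ref{LeechLemma}(i) every $c_j$ is a deep hole. So $R_j^2=2$ and
$\Vert x_j-c_j\Vert<\frac1{100}$. Since $\Vert v\Vert=2$, the number
\begin{equation*}
e_j=\langle c_j,v\rangle-j-\tfrac12=\langle c_j-x_j,v\rangle
\end{equation*}
satisfies $|e_j|<\frac1{50}$.

Let $h_j$ be the Coxeter number of $c_j$. By Lemma \ref{LeechLemma}(ii) the
number $h_j\langle c_j,v\rangle$ is an integer. If $h_j$ were odd, then
$2h_je_j$ would be an odd integer, and (c) would give $|e_j|\geq\frac1{50}$.
So $h_j$ is even. Then $h_je_j$ is an integer of absolute value less than
$\frac{46}{50}$, and so $e_j=0$.

Put $a_j=p(c_j)$. Since $p(x_j)=x$, we have $\Vert x-a_j\Vert<\frac1{100}$.
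For $j=0,1,2$ the heights of $c_j$ and $c_{j+1}$ differ by $1$, so
\eqref{Pythagoras} gives
\begin{equation*}
h_jh_{j+1}\Vert a_{j+1}-a_j\Vert^2
=h_jh_{j+1}\Vert c_{j+1}-c_j\Vert^2-\tfrac14h_jh_{j+1}.
\end{equation*}
The right side is an integer, by Lemma \ref{LeechLemma}(ii) and because $h_j$
and $h_{j+1}$ are even. The left side is nonnegative and less than
$46^2/50^2<1$. Hence the four points $a_j$ are equal to one point $a$.

Finally, any point of $\Lambda_{23}^*$ can be written as $p(\lambda)$, where
$\lambda\in\Lambda_{24}$ has height $j\in\{0,1,2,3\}$. Then
\begin{equation*}
\Vert p(\lambda)-a\Vert^2=\Vert\lambda-c_j\Vert^2-\tfrac1{16}\geq\tfrac{31}{16}.
\end{equation*}
By Theorem \ref{KnownHoles}, $a$ is a deep hole of $\Lambda_{23}^*$.
\end{proof}

\section{Construction of Thinner Coverings by Stretching}

Take a vector $u\in\Lambda_{23}$ of norm $4$. For $\eps\geq0$ let $T_\eps$ be
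the linear map of $E$ that multiplies $u$ by $\sqrt{1+\eps}$ and fixes the
vectors orthogonal to $u$. Define $L_\eps=T_\eps(\Lambda_{23}^*)$. The choice
\begin{equation*}
v=\tfrac1{\sqrt8}(4,4,0,\dots,0),\qquad u=\tfrac1{\sqrt8}(4,-4,0,\dots,0)
\end{equation*}
gives the lattice \eqref{Explicit}. We have
$\det L_\eps=\sqrt{1+\eps}\,\det\Lambda_{23}^*$, and the quadratic form
$Q(y)=\Vert T_\eps y\Vert^2$ on $E$ satisfies
\begin{equation}\label{Form}
Q(y)=\Vert y\Vert^2+\frac\eps4\langle y,u\rangle^2\leq(1+\eps)\Vert y\Vert^2.
\end{equation}

\begin{theorem}\label{MainTheo}
For $0<\eps\leq10^{-4}$ we have
\begin{equation*}
(\cov L_\eps)^2\leq\frac{31}{16}+\frac{\eps}{16}+65\eps^2.
\end{equation*}
\end{theorem}
\begin{proof}
Given $x\in E$, we have to find $b\in\Lambda_{23}^*$ for which $Q(b-x)$ does
not exceed the stated bound. We use the notation of Section 3.

Suppose first that \eqref{AlmostDeep} fails for some $j$. Write
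$x_j=\sum_i\mu_i\lambda_i$ as a convex combination of the vertices of $D_j$.
The height of $\lambda_i-x_j$ lies in $\frac12+\ZZ$, and $u\in E$. So
\eqref{Pythagoras} and \eqref{Form} give
\begin{equation*}
Q(p(\lambda_i)-x)\leq\Vert\lambda_i-x_j\Vert^2-\frac1{16}
+\frac\eps4\langle\lambda_i-x_j,u\rangle^2.
\end{equation*}
Averaging with the weights $\mu_i$ and using \eqref{Moment} and
\eqref{Variance}, we obtain
\begin{equation*}
\sum_i\mu_iQ(p(\lambda_i)-x)\leq2-10^{-4}-\frac1{16}+\eps\leq\frac{31}{16}.
\end{equation*}
Thus one of the points $p(\lambda_i)$ can be taken as $b$.

Suppose now that \eqref{AlmostDeep} holds. By Theorem \ref{NearTheo} we can
write $x=a+y$, where $a$ is a deep hole of $\Lambda_{23}^*$ and
$\Vert y\Vert<\frac1{100}$.

If $\Vert y\Vert\geq8\eps$, take the vertex $b$ of Theorem \ref{ThinTheo}(i).
Since $\frac27-\frac1{100}>\frac14$, we have
\begin{equation*}
\Vert b-x\Vert^2\leq\frac{31}{16}-\frac27\Vert y\Vert+\Vert y\Vert^2
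\leq\frac{31}{16}-\frac14\Vert y\Vert\leq\frac{31}{16}-2\eps.
\end{equation*}
Hence $Q(b-x)\leq(1+\eps)\left(\frac{31}{16}-2\eps\right)<\frac{31}{16}$.

If $\Vert y\Vert<8\eps$, take the vertices $b_1,\dots,b_4$ of Theorem
\ref{ThinTheo}(ii). The vectors $b_i-a$ have sum $0$, so
\begin{equation*}
\frac14\sum_{i=1}^4Q(b_i-x)=\frac14\sum_{i=1}^4Q(b_i-a)+Q(y)
\leq\frac{31}{16}+\frac\eps{16}+64(1+\eps)\eps^2.
\end{equation*}
As $64(1+\eps)\leq65$, one of the $b_i$ can be taken as $b$.
\end{proof}

\begin{corollary}\label{MainCor}
For $0<\eps\leq10^{-4}$ we have
$\Theta(L_\eps)\leq e^{-\eps/14}\,\Theta(\Lambda_{23}^*)$. In particular:

(i) The lattice $\Lambda_{23}^*$ is not locally optimal.

(ii) For $\eps=10^{-4}$ we have $\Theta(L_\eps)<15.3217$.
\end{corollary}
\begin{proof}
We have $\frac1{16}+65\eps\leq0.069<\frac1{14}$. So Theorem \ref{MainTheo}
gives $(\cov L_\eps)^2\leq\frac{31}{16}\left(1+\frac{8}{217}\eps\right)$. From
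$t-\frac12t^2\leq\log(1+t)\leq t$ for $t\geq0$ we get
\begin{equation*}
\log\frac{\Theta(L_\eps)}{\Theta(\Lambda_{23}^*)}
\leq\frac{23}{2}\cdot\frac{8}{217}\,\eps-\frac\eps2+\frac{\eps^2}4
=-\frac{33}{434}\,\eps+\frac{\eps^2}4\leq-\frac{\eps}{14}.
\end{equation*}
Since $L_\eps$ tends to $\Lambda_{23}^*$ as $\eps\to0$, this proves (i). For
$\eps=10^{-4}$ we have $e^{-\eps/14}<1-7\cdot10^{-6}$, and (ii) follows from
\eqref{OldRecord}.
\end{proof}

The range $\eps\leq10^{-4}$ comes from Theorem \ref{NearTheo}, which does not
look at the individual Delaunay polytopes of $\Lambda_{23}^*$ of smaller
radius. We expect that a larger stretch gives a thinner covering, but we have
not proved this. Finding the best value of $\eps$ would require more
information about those polytopes.

\end{document}
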